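\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof that local properties of arrays are testable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Eliezer proved that every property of arrays $A \colon [n]^d \to \Sigma$ defined by forbidden consecutive patterns of width $k$ has a non-adaptive one-sided error $\epsilon$-test, making $O(\frac{k}{\epsilon}\log\frac{\epsilon n}{k})$ queries when $d=1$ and $O(c^d k \epsilon^{-1/d} n^{d-1})$ queries when $d>1$. The queries depend neither on the property nor on the alphabet.

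We give a short, self-contained proof of this theorem. The test performs a binary search for each of $\lceil 2/\epsilon \rceil$ random locations, and checks that the values seen in each search extend to an array with the property. Its correctness follows from a single induction that involves no estimates, and its query complexity from a geometric sum. The proof also replaces the factor $c^d$ by $7d$.
\end{abstract}

\section{Introduction}
A property test \cite{GGR98, RS96} reads a small part of its input and tells inputs that have a given property from inputs that are far from having it; the definitions we need are collected in Subsection \ref{subsec:notation}. The inputs in this paper are \emph{$[n]^d$-arrays}, that is, functions $A \colon [n]^d \to \Sigma$, where $\Sigma$ is a finite alphabet of unrestricted size. Our purpose is to simplify the proof of the main theorem of Ben-Eliezer \cite{BE19}, by which one querying scheme tests all local properties of such arrays.

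\subsection{Local properties}
A \emph{window} is a subset of $[n]^d$ that is a product of $d$ intervals, each made of $k$ consecutive integers. The restriction of an array to a window is, after translation, a $[k]^d$-array, which we call the \emph{pattern} in that window. Following \cite{BE19}, a property $\cP$ of $[n]^d$-arrays is \emph{$k$-local} if, for some family $\cF$ of patterns, $\cP$ consists of the arrays in which no window holds a pattern from $\cF$. Monotonicity and the Lipschitz property are examples with $k=2$, and convexity of sequences is an example with $k=3$. Many more can be found in \cite{BE19}.

\subsection{Previous results on local properties}
\paragraph{One-dimensional arrays}
Erg\"un et al.\ \cite{EKKRV00} test monotonicity with $O(\epsilon^{-1}\log n)$ queries by running binary searches for random entries. Their analysis rests on the fact that the entries whose searches succeed form a monotone subsequence. Belovs \cite{Belovs18} obtained the optimal bound $O(\epsilon^{-1}\log \epsilon n)$, and Ben-Eliezer \cite{BE19} extended it to all local properties. Later, Ben-Eliezer, Kelman, Meir and Raskhodnikova \cite{BKMR24} achieved the same bound for $2$-local properties with a simpler test, which queries pairs of entries. Their analysis goes through a randomly shifted version of the test of \cite{BE19}.

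\paragraph{Multi-dimensional arrays}
Chakrabarty, Dixit, Jha and Seshadhri \cite{CDJS17} use binary search trees to test the subclass of bounded derivative properties with $O(\epsilon^{-1} d \log n)$ queries. For arbitrary $k$-local properties and $d>1$, the upper bound of \cite{BE19} is $O(c^d k \epsilon^{-1/d} n^{d-1})$, for an absolute constant $c$. We know of no other proof of this bound. The same paper also contains lower bounds, which are separate results and are not treated here.

\subsection{Our results}
We prove Theorem 1.1 of \cite{BE19} in the following explicit form.

\begin{thm}
\label{thm:main}
For all integers $d \geq 1$ and $2 \leq k \leq n$ and all $0 < \epsilon \leq 1$, every $k$-local property $\cP$ of $[n]^d$-arrays over a finite alphabet $\Sigma$ admits a non-adaptive $\epsilon$-test with one-sided error that makes at most
\begin{itemize}
	\item $12 \, \frac{k}{\epsilon} \cdot \max\left\{1, \log \frac{\epsilon n}{k}\right\}$ queries if $d=1$;
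	\item $7d \, \frac{k}{\epsilon^{1/d}} \cdot n^{d-1}$ queries if $d>1$.
\end{itemize}
The distribution of the queries is determined by $n$, $d$, $k$ and $\epsilon$ alone.
\end{thm}

The maximum in the first bound is implicit in the asymptotic notation of \cite{BE19}. In the second bound, $7d$ takes the place of the factor $c^d$, which was not optimized there.

\paragraph{Proximity oblivious test}
One round of the test is a proximity oblivious test in the sense of Goldreich and Ron \cite{GR11}. This recovers Theorem 1.2 of \cite{BE19}, with a rejection probability that no longer deteriorates with $d$.

\begin{thm}
\label{thm:pot}
Every non-empty $k$-local property $\cP$ of $[n]^d$-arrays admits a non-adaptive test that always accepts the arrays in $\cP$, and rejects every array with probability at least its distance from $\cP$. It makes at most $k(2+\log(n/k))$ queries if $d=1$, and at most $2dkn^{d-1}$ queries if $d>1$.
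\end{thm}

\paragraph{Running time}
As in \cite{BE19}, the theorems concern only the number of queries. The test must decide whether a partial array extends to a member of $\cP$, which exhaustive search does in time $|\Sigma|^{O(n^d)}$.

\subsection{Proof ideas and techniques}
Take $d=1$ first. To search for a location $x$, read the middle $k-1$ entries of the array, move to the side that contains $x$, and repeat until $x$ has been read. Call $x$ \emph{good} if some array in $\cP$ agrees with everything that was read. We claim that one array in $\cP$ agrees with the input at all good locations simultaneously. The reason is that all searches begin with the same middle entries. Once these are fixed, the two sides are independent problems of the original kind, and induction applies. An input that is $\epsilon$-far from $\cP$ therefore has at least an $\epsilon$-fraction of bad locations, and $O(1/\epsilon)$ random searches are likely to find one. In higher dimensions, the middle entries are replaced by a \emph{cross} of $d$ slabs of thickness $k-1$.

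The right dependence on $\epsilon$ needs no change to the test. There are few large crosses, so they are shared by many searches, and we pay for each of them only once.

\paragraph{Comparison with the original proof}
Separators of thickness $k-1$ at dyadic scales, and the use of inference to reject without seeing a forbidden pattern, are taken from \cite{BE19}. The proof there judges each block of a nested system of grids by its own boundary. It then has to relate these judgements across scales: it forms the family of maximal witness blocks, repairs their parents, and bounds the volume of a parent by that of its child. The last step requires nearly equal interval partitions and loses a factor of $3^d$. Finally, it discards the scales above a threshold depending on $\epsilon$, which calls for a further argument about the witnesses at those scales.

Judging a whole search at once makes all of these steps unnecessary. Our correctness proof uses neither $\epsilon$ nor any estimate of a volume until its final sampling step, and large $k$ needs no separate treatment.

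\subsection{Other related work}
The plan of showing that all good locations are jointly consistent is that of Erg\"un et al.\ \cite{EKKRV00}. That fixing a separator splits a system of constraints into independent parts is the classical basis of divide and conquer on separators; see Lipton and Tarjan \cite{LT80}. Within property testing, the closest precedent is due to Goldreich and Ron \cite{GR19}. In their subgraph testing model, they use a recursive separator decomposition to test local properties when the base graph has bounded degree and small separators, as in the outerplanar case. We claim no novelty for the idea of querying separators along random branches of such a decomposition. The point of this paper is that this idea, with a short induction and with shared queries counted once, gives the theorem of \cite{BE19} over its entire range of parameters.

\subsection{Discussion}
\paragraph{Other distributions}
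Lemma \ref{lem:extension} below is a pointwise statement, and our count of the queries is valid for every choice of sample points. Hence the proof of Theorem \ref{thm:main} applies unchanged when distance is measured by an unknown distribution on $[n]^d$ from which the test can draw its sample points. This is the distribution-free setting, studied for monotonicity by Halevy and Kushilevitz \cite{HK07}.

\subsection{Property testing notation}
\label{subsec:notation}
We identify a property with the set of arrays that satisfy it. The \emph{distance} between two arrays is the fraction of points of $[n]^d$ at which they differ, and the distance from $A$ to $\cP$ is the least distance from $A$ to a member of $\cP$. The array $A$ is \emph{$\epsilon$-far} from $\cP$ if it is at distance at least $\epsilon$ from every member of $\cP$; only $\epsilon \leq 1$ is of interest. An \emph{$\epsilon$-test with one-sided error} is a randomized algorithm that queries entries of $A$, always accepts if $A \in \cP$, and rejects with probability at least $2/3$ if $A$ is $\epsilon$-far from $\cP$. It is \emph{non-adaptive} if its choice of queries does not depend on the answers. Logarithms are in base $2$.

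\paragraph{Organization}
Section \ref{sec:crosses} defines the sets that are queried. Section \ref{sec:test} proves Theorems \ref{thm:main} and \ref{thm:pot}. Neither section uses any outside result.

\section{The cross structure}
\label{sec:crosses}
Fix $d \geq 1$ and $2 \leq k \leq n$. A \emph{box} is a non-empty product $R = I_1 \times \dots \times I_d \subseteq [n]^d$ of intervals of integers, called its \emph{sides}.

\begin{definition}[Cross, children]
Split each side $I_i$ of a box $R$ into three consecutive intervals $I_i^-, M_i, I_i^+$, where
\[
|M_i| = \min\{k-1, |I_i|\} \qquad \text{and} \qquad |I_i^-| = \big\lfloor (|I_i| - |M_i|)/2 \big\rfloor .
\]
The \emph{cross} of $R$ is $C(R) = \{x \in R : x_i \in M_i \text{ for some } i\}$. The \emph{children} of $R$ are the non-empty sets among the $2^d$ products $I_1^{\pm} \times \dots \times I_d^{\pm}$.
\end{definition}

The cross and the children partition $R$. Since $|M_i| \geq 1$, we have $|I_i^{\pm}| \leq |I_i|/2$. If $R$ has a child, then $|I_i| \geq k$ and $|M_i| = k-1$ for all $i$. Two points in different children lie on opposite sides of some $M_i$, so their $i$-th coordinates differ by at least $k$. This gives the only geometric fact needed for correctness.

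\begin{obs}
\label{obs:separate}
No window meets two different children of a box.
\end{obs}

\begin{definition}[Search set]
For $x \in R$, the \emph{search set} $Q_R(x)$ is the union of the crosses of those boxes, among $R$ and its descendants, that contain $x$. We write $Q(x)$ when $R = [n]^d$.
\end{definition}

Thus $Q_R(x)$ always contains $C(R)$, and $Q_R(x) = C(R) \cup Q_{R'}(x)$ if $x$ lies in the child $R'$.

Let \emph{level} $0$ consist of the box $[n]^d$, and let level $j+1$ consist of the children of the boxes in level $j$.

\begin{obs}
\label{obs:levels}
Level $j$ consists of at most $2^{dj}$ pairwise disjoint boxes, each having a cross of size at most $dk(n/2^j)^{d-1}$. It is empty unless $2^j \leq 2n/k$.
\end{obs}
\begin{proof}
A box has at most $2^d$ children, and they are disjoint. Sides in level $j$ have size at most $n/2^j$, and a cross is a union of $d$ slabs of thickness less than $k$. Finally, if level $j \geq 1$ is non-empty then some box in level $j-1$ has a child, so $k \leq n/2^{j-1}$.
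\end{proof}

\section{Testing with cross queries}
\label{sec:test}
Fix an input $A \colon [n]^d \to \Sigma$. For the sake of the induction, we allow different windows to impose different conditions.

\begin{definition}[System, good point]
A \emph{constraint} on a box $R$ consists of a window $W \subseteq [n]^d$ and a condition on arrays $B \colon R \to \Sigma$ that depends only on the values of $B$ in $W \cap R$. A \emph{system} on $R$ is a set $\cS$ of constraints on $R$, and a \emph{solution} is an array that satisfies all of them. A point $x \in R$ is \emph{good} for $\cS$ if some solution of $\cS$ agrees with $A$ on $Q_R(x)$, and is \emph{bad} otherwise.
\end{definition}

\begin{lem}
\label{lem:extension}
If a system $\cS$ on a box $R$ has a solution, then it has a solution that agrees with $A$ at all of its good points.
\end{lem}
\begin{proof}
We use induction on $|R|$. If no solution agrees with $A$ on $C = C(R)$, then there are no good points and any solution will do. So suppose that some solution agrees with $A$ on $C$.

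Substitute the values of $A$ on $C$ into all constraints. A constraint whose window meets no child of $R$ becomes true, by our supposition. By Observation \ref{obs:separate}, every other constraint becomes a constraint on a single child. Let $\cS_{R'}$ be the system obtained in this way on the child $R'$. Then for every $B \colon R \to \Sigma$ that agrees with $A$ on $C$,
\begin{equation}
\label{eqn:product}
B \text{ solves } \cS \quad \iff \quad B|_{R'} \text{ solves } \cS_{R'} \text{ for every child } R'.
\end{equation}
In particular, each $\cS_{R'}$ has a solution. By induction, it has a solution $B_{R'}$ that agrees with $A$ at all points that are good for $\cS_{R'}$. Let $B$ equal $A$ on $C$ and equal $B_{R'}$ on each child $R'$. By \eqref{eqn:product}, $B$ solves $\cS$. (When $R$ has no children the induction hypothesis is not used; this is the base case.)

Now let $x$ be good for $\cS$. If $x \in C$ then $B(x) = A(x)$ by construction. Otherwise $x$ lies in a child $R'$, and some solution of $\cS$ agrees with $A$ on $C \cup Q_{R'}(x)$. By \eqref{eqn:product}, its restriction to $R'$ shows that $x$ is good for $\cS_{R'}$. Hence $B(x) = B_{R'}(x) = A(x)$.
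\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A $k$-local property $\cP$ is the set of solutions of a system on $[n]^d$ that has one constraint for each window. From now on, ``good'' and ``bad'' refer to this system.

\paragraph{The test}
Let $s = \lceil 2/\epsilon \rceil$, so that $2/\epsilon \leq s \leq 3/\epsilon$.
\begin{enumerate}
	\item Sample $s$ points of $[n]^d$ uniformly and independently.
	\item Query, once each, the entries in the union of their search sets.
	\item Reject if and only if some sampled point is bad.
\end{enumerate}
The last step can be carried out because the values of $A$ on $Q(x)$ determine whether $x$ is bad. The queries are non-adaptive, and are chosen using only $n$, $d$, $k$ and $\epsilon$.

\paragraph{Analysis}
If $A \in \cP$ then $A$ itself shows that every point is good, and the test accepts. If $A$ is $\epsilon$-far from $\cP$ then at least $\epsilon n^d$ points are bad: this follows from Lemma \ref{lem:extension} when $\cP$ is non-empty, and all points are bad when $\cP$ is empty. The test then accepts with probability at most $(1-\epsilon)^s \leq e^{-2} < 1/3$.

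\paragraph{Query complexity}
The test reads the crosses of the boxes that contain a sampled point. By Observation \ref{obs:levels}, level $j$ has at most $\min\{2^{dj}, s\}$ such boxes. Writing $t = s^{1/d}$, the number of queries spent on level $j$ is therefore at most
\begin{equation}
\label{eqn:level_cost}
\min\{2^{dj}, t^d\} \cdot dk \left(\frac{n}{2^j}\right)^{d-1}
= \; dkn^{d-1} \cdot \min\left\{ 2^j, \; t \left(\frac{t}{2^j}\right)^{d-1} \right\}.
\end{equation}
The powers $2^j \leq t$ sum to at most $2t$, so the corresponding levels cost at most $2t \cdot dkn^{d-1}$ in total. It remains to account for the levels with $2^j > t$.

If $d>1$, then over these levels $\sum_j (t/2^j)^{d-1} \leq \sum_j t/2^j \leq 2$, so they also cost at most $2t \cdot dkn^{d-1}$. Since $t \leq \sqrt{3}\,\epsilon^{-1/d}$, the number of queries is at most
\[
4t \cdot dkn^{d-1} \leq 7dk\epsilon^{-1/d} n^{d-1}.
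\]

If $d=1$, then $t=s$, and by \eqref{eqn:level_cost} each level costs at most $ks$. By Observation \ref{obs:levels}, the remaining non-empty levels satisfy $2/\epsilon < 2^j \leq 2n/k$. There are at most $L+1$ such $j$, where $L = \max\{1, \log(\epsilon n/k)\}$. The number of queries is thus at most
\[
2ks + (L+1)ks \leq 4ksL \leq 12kL/\epsilon .
\]
This proves Theorem \ref{thm:main}. \qed

\subsection{Proximity oblivious test}
To prove Theorem \ref{thm:pot}, run the test with a single sample point. It never rejects a member of $\cP$. Its rejection probability is the fraction of bad points, which by Lemma \ref{lem:extension} is at least the distance from $A$ to $\cP$. It reads at most one cross in each level. By Observation \ref{obs:levels}, for $d=1$ there are at most $2+\log(n/k)$ non-empty levels, each costing at most $k$ queries, and for $d>1$ the cost is at most $\sum_{j \geq 0} dk(n/2^j)^{d-1} \leq 2dkn^{d-1}$. \qed

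\end{document}
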